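# Unitarity bounds on the $T_{cc}$ mass and coupling from Laplace sum rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We combine the QCD spectral sum rules in the $I(J^P)=0(1^+)$ doubly charmed channel with unitarity and the analyticity of the $DD^*$ form factor. This gives two inequalities valid for every local current. The first bounds the weight of the $T_{cc}$ pole by the continuum. The second shows that the ratio of moments cannot lie below the lowest $DD^*$ level in a spherical cavity whose radius is set by the sum rule. Both improve on the positivity bounds, and both are optimal for elastic scattering without left-hand singularities.

We apply them to the NLO Laplace sum rule (LSR) of Albuquerque, Narison and Rabetiarivony. With the LHCb pole position and an effective range of 1–1.5 fm, as found on the lattice, the pole supplies at most about 30% of the sum rule. Its coupling obeys $f_{T_{cc}}\le0.27$ MeV, compared with the single-pole value 0.491(48) MeV. The mass read from the ratio exceeds the pole mass by at least 6–19 MeV, depending on what is assumed about the left-hand cut. We obtain bounds, not new central values.

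## 1. Introduction

Since the work of Shifman, Vainshtein and Zakharov [1], hadron masses and couplings have been extracted from a spectral function made of one pole and a QCD continuum above a threshold $t_c$. Ref. [2] applied this ansatz to the $X$, $Z$ and $T$ states at factorized NLO. For the $T_{cc}(1^+)$ it found $f=491(48)$ keV and $M=3885(74)$ MeV. A double ratio of sum rules (DRSR) refined the mass to $3886(4)$ MeV. A lowest-order analysis is given in [3].

LHCb has located the $T_{cc}$ pole 360(40) keV below the $D^0D^{*+}$ threshold [4]. Whether the nearby two-meson states may be dropped is disputed. They have been argued to be essential [5] and to be negligible [3], and a recent study treats the pole as an effective description of the threshold strength [6]. To our knowledge, the only model-independent constraints available in this channel come from positivity [7]: the pole cannot exceed the whole sum rule, and $M^2$ cannot exceed the ratio of moments.

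Here we show that unitarity forces a minimum amount of two-meson continuum, and we compute its effect on both the coupling and the mass.

Our tools have a long history. Bounds on couplings from analyticity go back to [8], and the phase of a form factor was added to such bounds in [9]. The positivity relation between the $S$-matrix, a form factor and a spectral function underlies the form factor bootstrap [10]. The suppression of short-distance amplitudes for shallow states is known from $X(3872)$ production [11]. The proof in Section 4 uses a device from Clark's work on inner functions [12]. We have not found Eqs. (6) and (10), or their application to exotic sum rules, in the literature.

## 2. The sum rules and the $DD^*$ form factor

### • Moments and LSR

We work in isospin-symmetric QCD with a stable $D^*$, and set

$$s=s_0+4q^2,\qquad s_0=(m_D+m_{D^*})^2\equiv4m^2,\qquad M^2=s_0-4\gamma^2 .$$

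The spin-one spectral function of a local current is $\rho(s)=\lambda^2\delta(s-M^2)$ plus a continuum above $s_0$. In the normalization of [2], $\lambda=fM^4$. The LSR and their ratio are

$$\mathcal L_n=\int^{t_c}ds\,s^ne^{-\tau s}\rho(s),\qquad \mathcal R=\mathcal L_1/\mathcal L_0 .\tag{1}$$

We first use the weight of the ordinary moments at $Q^2=4a^2-s_0$,

$$w=(1+q^2/a^2)^{-N},\qquad N\ge7,\quad a>\gamma .$$

The pole term, the continuum term and the ratio are

$$P=\lambda^2w(M^2),\qquad C=\int_{s_0}^\infty ds\,\rho w,\qquad \mathcal R_w=\frac{\int ds\,s\rho w}{\int ds\,\rho w}.\tag{2}$$

Appendix B transfers the results to the LSR.

### • Analyticity and unitarity

Let $G(q)$ be the $S$-wave form factor of the current into $DD^*$, and $S(q)$ the corresponding diagonal $S$-matrix element (Appendix A). We make the assumption usual in dispersive bounds [13]: $G$ is real-analytic and polynomially bounded in the cut $s$-plane, finite at threshold, and has the bound-state pole as its only other singularity. The cut plane corresponds to $\mathrm{Im}\,q>0$.

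The weight and the phase space are absorbed in

$$O(q)=O(0)\,\frac{(1-iq/m')^{1/2}}{(1-iq/a)^{N}\,(1-iq/m)\,\big(1-iq/(\sqrt3\,m)\big)},\qquad m'^2=m_Dm_{D^*}.$$

Its phase $\varphi(q)$ on the real axis obeys

$$\varphi(q)\le bq,\qquad b\equiv\varphi'(0)=N/a+0.556~{\rm GeV}^{-1}.\tag{3}$$

We define

$$\psi=qGO,\qquad U=S\,\frac{O(q)}{O(-q)},\qquad B=\frac{\gamma+iq}{\gamma-iq},\qquad \Sigma=BU .$$

Appendix A establishes two facts. First, for $q>0$ the amplitudes into all open channels form a vector $\Psi$, with first component $\psi$, such that

$$\rho w\,ds=\frac2\pi|\Psi|^2dq,\qquad \Psi=\mathcal U\bar\Psi,\qquad \mathcal U\ \text{unitary},\quad \mathcal U_{11}=U .\tag{4}$$

Second, near the pole,

$$U\simeq\frac{2\gamma x}{\gamma+iq},\qquad \frac{\psi^2}{U}\simeq-\frac{P}{4(\gamma+iq)},\qquad x=X\,\frac{O(i\gamma)}{O(-i\gamma)}\simeq Xe^{-2\gamma b}.\tag{5}$$

Here $X$ is the residue of $S$ in units of its zero-range value. In the weak-binding limit, $X=1-Z$ is Weinberg's compositeness [14].

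We call the channel *elastic* at a given $q$ if $|S|=1$ and $\Psi$ has no other component there. This neglects the $D$ wave and $DD\pi$.

## 3. The bound on the coupling

### • Statement

For any inelasticity and any left-hand cut of $S$,

$$\boxed{\ \frac{P}{P+C}\le\frac{J}{J+x}\ },\qquad J=\frac{4\gamma}{\pi}\int_0^\infty\frac{\eta^2\,dq}{q^2+\gamma^2},\qquad \eta^2=\frac{1-\mathrm{Re}\,\Sigma}{2}.\tag{6}$$

The function $\eta$ lies between 0 and 1. It measures how far the scattering is from a zero-range interaction, after including the phase $\varphi$.

### • Proof

The function $E=(\gamma+iq)\psi/q$ is analytic and polynomially bounded for $\mathrm{Im}\,q>0$. By (4) it is square integrable on the real axis, so it belongs to the Hardy space $H^2$. It also satisfies $E(-\bar q)=\overline{E(q)}$. Adding the Cauchy formulas with kernels $1/(q\mp i\gamma)$ gives

$$E(i\gamma)=\frac2\pi\int_0^\infty\frac{q\,\mathrm{Im}E(q)}{q^2+\gamma^2}\,dq ,\tag{7}$$

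while (5) gives $E(i\gamma)^2=xP/(2\gamma)$.

Let $\theta=\arg(\gamma+iq)$, so that $e^{2i\theta}=B$. By (4),

$$2i\,\mathrm{Im}(e^{i\theta}\psi)=\sum_j\big(e^{i\theta}\mathcal U_{1j}-e^{-i\theta}\delta_{1j}\big)\bar\Psi_j .$$

The rows of $\mathcal U$ have unit norm, so the vector in parentheses has squared norm $2-2\,\mathrm{Re}\,\Sigma=4\eta^2$. Hence $|\mathrm{Im}(e^{i\theta}\psi)|\le\eta|\Psi|$. Inserting this in (7) and using the Schwarz inequality,

$$\frac{xP}{2\gamma}\le\Big(\frac2\pi\int_0^\infty\frac{\eta\,|\Psi|\,dq}{\sqrt{q^2+\gamma^2}}\Big)^2\le C\cdot\frac2\pi\int_0^\infty\frac{\eta^2dq}{q^2+\gamma^2}.$$

This is $xP\le JC$, which is equivalent to (6).

### • Two limits

With no information on the phase, $J\le2$ and $P/(P+C)\le2/(2+x)$. This is a bound of the classical type [8].

If $\Sigma$ is analytic and bounded for $\mathrm{Im}\,q>0$, the Poisson formula gives $J=1-\Sigma(i\gamma)=1-x$. Then

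$$\frac{P}{P+C}\le1-x\simeq1-(1-Z)\,e^{-2\gamma b}.\tag{8}$$

For $\gamma b\to0$, Weinberg's $Z$ is therefore an upper limit on the pole fraction of *any* local operator.

If the scattering is also elastic at all energies, (8) is optimal. The admissible form factor $E=i(1-\Sigma)/q$ gives $xP=2(1-x)^2/\gamma$ and $C=2(1-x)/\gamma$, which is equality.

## 4. The bound on the mass

### • Statement

We first make an assumption on the left-hand singularities.

**(L)** There is a function $I(q)$ such that $I$ and $I\Sigma$ are both analytic and bounded for $\mathrm{Im}\,q>0$. It has $|I|=1$ on the real axis, satisfies $I(-\bar q)=\overline{I(q)}$, and is positive on the segment $[0,i\gamma]$.

This covers forces of finite range $b_0$, for which $I=e^{2iqb_0}$ [15]. It also covers a left-hand pole at $q=i/\ell$, for which $I=(1+i\ell q)/(1-i\ell q)$. It neglects genuine left-hand cuts, which we treat at the end of this section.

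Put $V=IU$, and let $q_1^2>-\gamma^2$ be the lowest solution of

$$V(q)=1 .\tag{9}$$

We leave aside the trivial root $q=0$, which we assume to be simple. If $q_1$ is real, suppose that the channel is elastic for $0<q<q_1$. Then every local current obeys

$$\boxed{\ \mathcal R_w\ge s_0+4q_1^2>M^2\ }.\tag{10}$$

To interpret this, take $I=1$, $S=e^{2i\delta}$ and $\delta(0)=\pi$. Eq. (9) reads $\delta(q)+\varphi(q)=\pi$, with $\varphi\simeq bq$. This is the quantization condition for two particles in a spherical cavity of radius $b$, the elementary analogue of Lüscher's formula [16]. A sum rule of finite order thus sees the state as if it were confined to that cavity.

### • Proof

We must show that $\Delta\equiv\int ds\,\rho w\,(q^2-q_1^2)\ge0$. Fix $0<t<1$.

*Step 1: a pointwise inequality.* For real $q$, define

$$Q_t\equiv|\Psi|^2+2\,\mathrm{Re}\,\frac{tI\psi^2}{1-tV}.\tag{11}$$

We claim that $Q_t\ge0$. Multiplying $\Psi$ by $\sqrt I$ and $\mathcal U$ by $I$ preserves (4), so we may take $I=1$ here. Let $z=t\psi/(1-tU)$ and $Y=\bar\Psi+ze_1$. Then $|Y|^2=Q_t+|z|^2$. The first component of $\mathcal UY$ is $\psi+zU=z/t$, so $|Y|^2\ge|z|^2/t^2$. This proves the claim.

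Where the channel is elastic, $I\psi^2=V|\psi|^2$, and therefore

$$Q_t=|\psi|^2\,\frac{1-t^2}{|1-tV|^2}.\tag{12}$$

*Step 2: a contour integral.* By (L) and the maximum principle, $|I\Sigma|\le1$ in the upper half-plane. The function $B$ maps that half-plane onto the unit disc. By Rouché's theorem, $B-tI\Sigma=B(1-tV)$ therefore has exactly one zero there. This function is positive at $q=0$ and negative at $q=i\gamma$, so the zero is $i\kappa_t$ with $0<\kappa_t<\gamma$.

Consider

$$\Phi(q)=(q^2-q_1^2)\,\frac{2tI\psi^2}{1-tV}.$$

It is integrable on the real axis and polynomially bounded at infinity, so the contour can be closed. Its only poles are $i\kappa_t$ and $i\gamma$. By (5), its residue at $i\gamma$ is $-(\gamma^2+q_1^2)P/(2i)$. Using $\Phi(-q)=\overline{\Phi(q)}$, we get

$$\frac2\pi\int_0^\infty\mathrm{Re}\,\Phi\,dq=-(\gamma^2+q_1^2)P+2i\,\mathrm{Res}_{i\kappa_t}\Phi .$$

The first term on the right is the pole contribution to $\Delta$. Hence

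$$\Delta=\frac2\pi\int_0^\infty(q^2-q_1^2)\,Q_t\,dq-2i\,\mathrm{Res}_{i\kappa_t}\Phi .\tag{13}$$

So far $q_1^2$ could be any real number.

*Step 3: the limit $t\to1$.* Every limit point of $i\kappa_t$ is a root of (9).

Suppose first that the lowest nontrivial root is real, and take $q_1$ slightly below it. Then $\kappa_t\to0$. Since $\psi=O(q)$ and $V'(0)\ne0$, the residue in (13) is $O(\kappa_t^2)$.

For $q>q_1$ the integrand is non-negative by Step 1. For $q<q_1$ we have $|1-tV|^2\ge t|1-V|^2\ge{\rm const}\cdot q^2$, so (12) is uniformly $O(1-t^2)$. Thus $\Delta\ge0$, and we let $q_1$ tend to the root.

If instead the lowest root is imaginary, choose $q_1^2=-\kappa_t^2$ in (13). The residue then vanishes and the integrand is non-negative everywhere. Letting $t\to1$ completes the proof.

### • Optimality

Take $I=1$ and elastic scattering at all energies. The form factor

$$\psi=\frac{i(1-U)}{q^2-q_1^2}$$

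satisfies all the conditions of Section 2. For it, $\Phi$ is regular on the real axis at $t=1$ and $Q_1=0$, so $\Delta=0$. Eq. (10) therefore cannot be improved from these assumptions.

### • Arbitrary left-hand cut

A weaker bound holds without (L). Suppose the channel is elastic for $q<K$. Define $q_1$ and $c$ by

$$q_1^2+\gamma^2=\frac{x}{2+x}\,(K^2+\gamma^2),\qquad c=K^2-q_1^2 .\tag{14}$$

Then (10) holds with this $q_1$, provided that

$$q^2-q_1^2+c\,\mathrm{Re}\,\Sigma\ge0\quad\text{for }0<q<K .\tag{15}$$

To prove it, note that $B\psi^2=q^2E^2/(q^2+\gamma^2)$. Closing the contour gives

$$\frac2\pi\int_0^\infty\mathrm{Re}(B\psi^2)\,dq=-\frac{xP}2 .$$

Eq. (14) implies $cx/2=q_1^2+\gamma^2$, so

$$\Delta=\frac2\pi\int_0^\infty\Big[(q^2-q_1^2)|\Psi|^2+c\,\mathrm{Re}(B\psi^2)\Big]dq .$$

For $q>K$ the bracket is non-negative because $|\psi|\le|\Psi|$. For $q<K$ it equals $|\psi|^2$ times the left side of (15).

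## 5. Input parameters

### • Pole position

We use $m=1.938$ GeV and $s_0=15.022$ GeV². The LHCb pole [4] has binding momenta 26.4 and 58.5 MeV relative to the $D^0D^{*+}$ and $D^+D^{*0}$ thresholds. For a short-range isoscalar force, the isospin-limit value is their mean. We therefore take

$$\gamma=42.5~{\rm MeV},\qquad M=3874.9~{\rm MeV}.$$

### • Low-energy scattering

The effective range expansion $q\cot\delta=-\gamma+\frac r2(q^2+\gamma^2)$ gives

$$S_r=\frac1B\,\frac{1-i\ell q}{1+i\ell q},\qquad \ell=\frac{r}{2-r\gamma},\qquad X=\frac1{1-r\gamma}.\tag{16}$$

Lattice QCD at $m_\pi=146$ MeV finds $r=1.12(3)(^{+3}_{-8})$ fm [17]. We display the dependence on $r$ below.

We use this value of $X$, and we assume that $S$ stays near $S_r$ up to $K=0.25$ GeV, in the sense that

$$\varepsilon^2\equiv\tfrac12\big[1-\mathrm{Re}(S/S_r)\big]\le(0.15\,q/K)^2 .\tag{17}$$

This allows a phase error of about $9^\circ$ at $q=K$, or a corresponding inelasticity. For the coupling, nothing is assumed about $S$ above $K$.

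Both $2\eta$ and $2\varepsilon$ are distances between unit vectors, so the triangle inequality gives

$$\eta\le|\sin(\varphi-\arctan\ell q)|+\varepsilon .$$

For $0\le r\le1.5$ fm and the weights used below, $\varphi\ge\arctan\ell q$ on $[0,K]$. Using (3) and the concavity of $\arctan$, we obtain $\eta\le d\,q$ on that interval, with

$$d=b-\frac{\arctan\ell K}{K}+0.6~{\rm GeV}^{-1}.$$

For $r<0$ we use $d=b+|\ell|+0.6~{\rm GeV}^{-1}$. Setting $k=\min(K,1/d)$ and using $\eta\le1$ above $k$,

$$J\le\frac{4\gamma}\pi\Big[d^2\Big(k-\gamma\arctan\frac k\gamma\Big)+\frac1\gamma\arctan\frac\gamma k\Big].\tag{18}$$

### • QCD side

We keep the QCD input of [2] at its stability point $(\tau,t_c)=(0.34~{\rm GeV}^{-2},\,46~{\rm GeV}^2)$. We identify its QCD integrals with the hadronic ones in (1), but we do not saturate them with the pole. The published $f$ and $M$ correspond to

$$L\equiv e^{\tau s_0}\mathcal L_0=0.0122~{\rm GeV}^{10}.$$

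Above $t_c$ we assume

$$\rho\le As^4,\qquad A=1.13\times10^{-7}.$$

The massless lowest-order density for the isoscalar current of [2] is $s^4/(18432\pi^6)$, and $A$ is twice its coefficient. The factor two and the neglect of the charm mass leave room for radiative corrections.

## 6. The $T_{cc}$ $(1^+)$ state

### • Coupling from LSR

We take $N=7$ and $a=1.48$ GeV, so that $b=5.29$ GeV⁻¹ and $e^{-2\gamma b}=0.638$. Appendix B gives

$$\lambda^2\le\frac{J}{J+x}\,(L+T_0),\qquad T_0\le2.6\times10^{-4}~{\rm GeV}^{10}.\tag{19}$$

The tail $T_0$ is only 2% of $L$. Eq. (19) is equivalent to $f\le0.495~{\rm MeV}\times\sqrt{J/(J+x)}$. Table 1 gives the values that follow from (18).

| $r$ [fm] | −2 | 0 | 0.5 | 1.0 | 1.5 |
|---|---|---|---|---|---|
| $x$ | 0.446 | 0.638 | 0.715 | 0.813 | 0.943 |
| $d$ [GeV⁻¹] | 10.06 | 5.89 | 4.59 | 3.42 | 2.50 |
| Bound on $J$ | 0.787 | 0.525 | 0.427 | 0.335 | 0.279 |
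| Bound on pole fraction | 0.64 | 0.46 | 0.38 | 0.30 | 0.23 |
| Bound on $f_{T_{cc}}$ [MeV] | 0.40 | 0.34 | 0.31 | 0.27 | 0.24 |

*Table 1. Upper bounds on the pole fraction and the coupling. The last two rows are rounded upwards. The 10% error on the coupling of [2] rescales the last row.*

### • Mass from LSR

For the LSR we take $N=10$ and $a=1.6$ GeV, so that $b=6.81$ GeV⁻¹, or 1.3 fm. Appendix B then gives

$$\mathcal R\ge s_0+4q_1^2-0.018~{\rm GeV}^2 .$$

We consider three treatments of the left-hand singularities. In the first two, the phase below $q_1$ is that of (16).

– If the only singularity is the pole of (16), then $V=e^{2i\varphi}/B$. Eq. (9) becomes $q\cot\varphi(q)=\gamma$, independently of $r\ge0$.

– For a force of range $b_0$, Eq. (9) becomes $\varphi+b_0q-\arctan\ell q=\arctan(q/\gamma)$.

– For an arbitrary cut we use (14) with $r=1$ fm. This gives $x=0.715$, $q_1^2=0.0151$ GeV² and $c=0.0474$ GeV². Elasticity and (17) imply $\mathrm{Re}\,\Sigma\ge\cos(9.88\,q/{\rm GeV})$. The left side of (15) is then at least 0.006 GeV², with the minimum near $q=0.21$ GeV.

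| Sum rule | Left-hand singularities | $q_1$ [GeV] | Lower bound on $\sqrt{\mathcal R}-M$ [MeV] |
|---|---|---|---|
| Moments at $Q^2=0$, $N=7$ | pole of (16), $0\le r\le1.5$ fm | 0.352 | 64 |
| LSR | pole of (16), $0\le r\le1.5$ fm | 0.201 | 19 |
| LSR | range $b_0=1$ fm, $r=1$ fm | 0.139 | 8 |
| LSR | arbitrary, $r=1$ fm | 0.123 | 6 |

*Table 2. Minimum excess of the sum rule mass over the pole mass. Elasticity is assumed up to $q_1$, and up to $K$ in the last row. The first row refers to $\mathcal R_w$.*

### • Final result

Under the assumptions of Section 5, we obtain

$$f_{T_{cc}}\le0.27~{\rm MeV}\quad(1\le r\le1.5~{\rm fm}),\qquad M_{T_{cc}}\le\sqrt{\mathcal R}-(6\text{–}19)~{\rm MeV}.$$

The value 0.491 MeV thus measures mostly continuum strength. The mass shift has a fixed sign, and even its minimum exceeds the 4 MeV error of the DRSR prediction.

## 7. Checking the coupling of Agaev et al.

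Ref. [3] uses a current smaller by a factor $2\sqrt2$, so $A$ is replaced by $A/8$. It defines $\lambda=\tilde fM$ and finds $\tilde f=(5.03\pm0.79)\times10^{-3}$ GeV⁴ with $M=3868$ MeV, at $(\tau,t_c)=(0.2~{\rm GeV}^{-2},\,20.4~{\rm GeV}^2)$. This gives $L=3.83\times10^{-4}$ GeV¹⁰.

We take $N=7$, $a=1.1$ GeV and $r=1$ fm. Then

$$T_0\le0.67\times10^{-4}~{\rm GeV}^{10},\qquad x=0.708,\qquad J\le0.463 .$$

Eq. (19) yields

$$\tilde f\le3.5\times10^{-3}~{\rm GeV}^4 .$$

This is 30% below the value extracted from the same QCD input. The small width of the $T_{cc}$ therefore does not justify dropping the two-meson states.

## 8. General comments

### • Comparison with positivity

Positivity gives $P/(P+C)\le1$ and $\mathcal R_w\ge M^2$. Eqs. (6) and (10) are strictly stronger, and they do not depend on the current or on the truncation of the OPE. For a given interaction range, Eq. (10) also constrains the binding when $\mathcal R_w$ lies above threshold, where positivity gives no information.

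### • Limits of the results

– We do not give new central masses. We also do not treat the $X$, $Z$, scalar or strange channels of [2].

– The shift in Table 2 might partly cancel against an analogous shift of the $X(3872)$ in the DRSR. Such a cancellation is an additional hypothesis, which the quoted 4 MeV error does not cover.

– The coupling bound weakens for large negative $r$, that is, for a compact state. The LHCb data alone allow this [4], so our strongest numbers rely on the lattice sign of $r$ and on (17).

– For a $T_{bb}$ bound by about 100 MeV, one has $\gamma\simeq0.7$ GeV and $b\simeq3$ GeV⁻¹. Then $e^{-2\gamma b}\sim10^{-2}$, and for $X$ of order one Eq. (6) does not obstruct pole dominance.

## Appendix A. Kinematics

Let $F_T$ and $F_L$ be the transverse and longitudinal helicity amplitudes, and let $p$ be the centre-of-mass momentum. It satisfies $(p/q)^2=(q^2+m'^2)/(q^2+m^2)$. The $DD^*$ contribution to $\rho$ is

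$$\frac{p}{8\pi^2\sqrt s}\,\frac{2|F_T|^2+|F_L|^2}{3}.$$

The amplitudes free of kinematic singularities are $F_T$ and $\sqrt s\,F_L$ [13]. With $y=s/s_0$ we define

$$G=\frac{2F_T+\sqrt y\,F_L}{3},\qquad n^2=\frac{2+y}{3}.$$

Then $G/n$ is the component of $(\sqrt{2/3}\,F_T,\ F_L/\sqrt3)$ along a real unit vector. This vector is the $S$ wave up to $O(q^2/m^2)$. We take it as the first channel, and $S$ is its diagonal $S$-matrix element.

The function $O$ of Section 2 is normalized by

$$O(q)\,O(-q)=\frac{w\,p}{2\pi\sqrt s\,n^2q}.$$

Since $ds=8q\,dq$, the first channel contributes $\frac2\pi|\psi|^2dq$ to $\rho w\,ds$.

Unitarity and time reversal imply that the vector of normalized amplitudes equals the $S$-matrix applied to its complex conjugate. Multiplying this vector by the phase of $O$ gives (4).

At the pole, the residues factorize:

$$G\simeq\frac{\lambda g}{M^2-s},\qquad S\simeq\frac{ip}{4\pi\sqrt s}\,\frac{g^2/n^2}{M^2-s}.$$

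It follows that

$$\frac{\psi^2}{U}\simeq\frac{2q\,\lambda^2w}{i(M^2-s)}\simeq-\frac{P}{4(\gamma+iq)}.$$

Defining $X$ by $S\simeq2\gamma X/(\gamma+iq)$ completes (5).

## Appendix B. From moments to LSR

Write $z=s-s_0+4a^2$, so that $w=(4a^2/z)^N$, and let $z_c$ be the value of $z$ at $t_c$. All our choices have $4a^2<s_0$. Hence $s^4\le(t_c/z_c)^4z^4$ above $t_c$.

### • Coupling

The function $N\ln z-\tau s$ is concave in $s$. Our choices satisfy $w(t_c)\le e^{-\tau(t_c-s_0)}$. Concavity then gives

$$w\le e^{-\tau(s-s_0)}\ \text{ on }[s_0,t_c],\qquad w(M^2)\ge e^{4\tau\gamma^2}.$$

With $P_L=\lambda^2e^{4\tau\gamma^2}$, this means $P\ge P_L$ and $C\le L-P_L+T_0$, where

$$T_0=\int_{t_c}^\infty ds\,\rho w\le\frac{A\,(4a^2)^N}{(N-5)\,z_c^{N-5}}\Big(\frac{t_c}{z_c}\Big)^4 .$$

Inserting these in $xP\le JC$ and using $\lambda^2\le P_L$ gives (19).

### • Mass

Let $s_1=s_0+4q_1^2$, and let $z_1$ be the value of $z$ there. The logarithm of $e^{-\tau(s-s_1)}w(s_1)/w(s)$ is concave, vanishes at $s_1$, and is positive at $t_c$ for our choice. It therefore has the sign of $s-s_1$ on $[M^2,t_c]$. Hence

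$$e^{\tau s_1}\mathcal L_0\,(\mathcal R-s_1)\ge\int^{t_c}ds\,\rho\,\frac{w(s)}{w(s_1)}\,(s-s_1)\ge-T_1 .$$

The last step uses (10), and $T_1$ is the same integral taken above $t_c$. It obeys

$$T_1\le\frac{A\,z_1^N}{(N-6)\,z_c^{N-6}}\Big(\frac{t_c}{z_c}\Big)^4 .$$

For $N=10$, $a=1.6$ GeV and $q_1=0.201$ GeV, we find $T_1\le2.3\times10^{-4}$ GeV¹² and $e^{\tau s_1}\mathcal L_0=0.0129$ GeV¹⁰. Their ratio is below 0.018 GeV², and it is smaller for the other LSR entries of Table 2.

## References

[1] M. A. Shifman, A. I. Vainshtein, V. I. Zakharov, Nucl. Phys. B 147 (1979) 385.

[2] R. Albuquerque, S. Narison, D. Rabetiarivony, arXiv:2201.13449.

[3] S. S. Agaev, K. Azizi, H. Sundu, arXiv:2108.00188.

[4] LHCb Collaboration, Nature Commun. 13 (2022) 3351.

[5] Y. Kondo, O. Morimatsu, T. Nishikawa, Phys. Lett. B 611 (2005) 93; W. Lucha, D. Melikhov, H. Sazdjian, Phys. Rev. D 100 (2019) 014010.

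[6] S. Damen, J. Y. Süngü, E. Veli Veliev, arXiv:2603.14928.

[7] M. Benmerrouche, G. Orlandini, T. G. Steele, arXiv:hep-ph/9507304.

[8] N. N. Meiman, Sov. Phys. JETP 17 (1963) 830; B. V. Geshkenbein, B. L. Ioffe, Phys. Rev. Lett. 11 (1963) 55; S. D. Drell, A. C. Finn, A. C. Hearn, Phys. Rev. 136 (1964) B1439.

[9] I. Caprini, Eur. Phys. J. C 13 (2000) 471.

[10] D. Karateev, S. Kuhn, J. Penedones, arXiv:1912.08940.

[11] E. Braaten, M. Kusunoki, Phys. Rev. D 72 (2005) 014012.

[12] D. N. Clark, J. Analyse Math. 25 (1972) 169.

[13] C. G. Boyd, B. Grinstein, R. F. Lebed, Phys. Rev. D 56 (1997) 6895.

[14] S. Weinberg, Phys. Rev. 137 (1965) B672.

[15] N. G. van Kampen, Phys. Rev. 91 (1953) 1267; E. P. Wigner, Phys. Rev. 98 (1955) 145.

[16] M. Lüscher, Nucl. Phys. B 354 (1991) 531.

[17] Y. Lyu, S. Aoki, T. Doi, T. Hatsuda, Y. Ikeda, J. Meng, arXiv:2302.04505.
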